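\documentclass[11pt, reqno, a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{ex}{Example}

\mathchardef\mhyphen="2D
\DeclareMathOperator\exc{exc}
\DeclareMathOperator\inv{inv}
\DeclareMathOperator\cros{cros}
\DeclareMathOperator\des{des}
\DeclareMathOperator\run{run}
\DeclareMathOperator\dep{dep}
\DeclareMathOperator\ddif{ddif}
\DeclareMathOperator\rep{rep}
\DeclareMathOperator\pla{pla}
\DeclareMathOperator\pat{pat}
\DeclareMathOperator\mad{mad}
\DeclareMathOperator\tight{tight}
\DeclareMathOperator\lrmax{lrmax}
\DeclareMathOperator\ups{up}
\DeclareMathOperator\Dtop{Top}
\DeclareMathOperator\Dbot{Bot}
\DeclareMathOperator\toht{(31\mhyphen 2)}
\DeclareMathOperator\thto{(2\mhyphen 31)}
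\DeclareMathOperator\thot{(2\mhyphen 13)}
\DeclareMathOperator\ldd{(2\mhyphen 321)}
\DeclareMathOperator\rdd{(321\mhyphen 2)}
\newcommand\qb[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand\sh[2]{\langle #1,#2\rangle}
\def\S{\mathfrak{S}}
\def\D{\mathfrak{D}}
\def\A{\mathfrak{A}}
\def\G{\mathfrak{G}}
\def\mm{\mathbf{m}}
\def\hh{\mathbf{h}}
\def\sS{\mathsf{S}}
\def\sT{\mathsf{T}}
\def\sB{\mathsf{B}}
\def\sI{\mathsf{I}}
\def\sC{\mathsf{C}}

\title{The $q$-tangent and $q$-secant numbers of a multiset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Shin and Zeng proved that the signed enumeration of permutations (resp. derangements) by excedances and inversions produces a $q$-tangent (resp. $q$-secant) number. We extend their secant formula to the derangements of an arbitrary multiset, where it counts alternating words by an explicit pattern statistic. We extend their tangent formula to multisets with equal multiplicities. Both extensions are evaluations at $-1$ of $\gamma$-expansions with nonnegative coefficients, and the second expansion exists for no other multiset. The same method extends Josuat-Verg\`es' formula for the crossings of derangements. The main tools are two encodings of words and a five-term recurrence for a sum of products of three $q$-binomial coefficients.
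\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The numbers $E_n$ defined by
\[
\tan x+\sec x=\sum_{n\ge0}E_n\frac{x^n}{n!}
=1+x+\frac{x^2}{2!}+2\frac{x^3}{3!}+5\frac{x^4}{4!}+16\frac{x^5}{5!}+\cdots
\]
are called \emph{tangent numbers} for odd $n$ and \emph{secant numbers} for even $n$. They count alternating permutations \cite{And79}. By two identities of Euler and Roselle (see \cite{Ros68,SZ10}), they also arise when permutations and derangements are counted with a sign for each excedance. This paper concerns $q$-analogues of these identities in which letters may be repeated, so we give the definitions for words.

Write $[n]=\{1,\dots,n\}$. Let $\mm=(m_1,\dots,m_r)$ be a sequence of nonnegative integers with sum $n$, and put $M_i=m_1+\dots+m_i$. Let $\S(\mm)$ be the set of words $w=w_1\cdots w_n$ with $m_i$ letters equal to $i$, and let $\bar w$ be the nondecreasing one. The positions $p$ with $\bar w_p=i$ form \emph{block $i$}. A position $p$ is an \emph{excedance} (resp. \emph{fixed point}, \emph{drop}) of $w$ if $w_p>\bar w_p$ (resp. $w_p=\bar w_p$, $w_p<\bar w_p$). Let $\exc w$ be the number of excedances, and $\inv w$ the number of pairs $p<j$ with $w_p>w_j$.

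We denote by $\D(\mm)$ the set of \emph{derangements} in $\S(\mm)$, that is, words with no fixed point, and by $\A(\mm)$ the set of \emph{alternating} words $v_1>v_2\le v_3>v_4\le\cdots$. For $\mm=(1,\dots,1)$ we write $\S_n$, $\D_n$ and $\A_n$. Finally, set
\begin{align*}
\toht v&=\#\{(p,j): p+1<j,\ v_p>v_j>v_{p+1}\},\\
\thto v&=\#\{(p,j): j<p,\ v_p>v_j>v_{p+1}\},\\
\thot v&=\#\{(p,j): j<p,\ v_p<v_j<v_{p+1}\}.
\end{align*}

Foata and Han \cite{FH10} refined the Euler--Roselle identities by the major index, and Josuat-Verg\`es \cite{JV10} refined them by crossings. The version with inversions is \cite[Theorem 3]{SZ10}.

\begin{thm}[Shin--Zeng]\label{thm:SZ}
If $n\ge1$, then
\begin{align}
\sum_{\sigma\in\S_n}(-1/q)^{\exc\sigma}q^{\inv\sigma}&=
\begin{cases}
0&\text{for even $n$},\\
(-1)^{\frac{n-1}2}\sum_{\sigma\in\A_n}q^{\toht\sigma+2\thot\sigma}&\text{for odd $n$},
\end{cases}\label{eq:SZ1}\\
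\sum_{\sigma\in\D_n}(-1)^{\exc\sigma}q^{\inv\sigma}&=
\begin{cases}
(-q)^{\frac n2}\sum_{\sigma\in\A_n}q^{\toht\sigma+2\thto\sigma}&\text{for even $n$},\\
0&\text{for odd $n$}.
\end{cases}\label{eq:SZ2}
\end{align}
\end{thm}

A \emph{$\gamma$-expansion} of a polynomial in $t$ writes it as a linear combination of the polynomials $t^j(1+t)^{D-2j}$, with $D$ fixed. At $t=-1$ at most one term survives. Shin and Zeng later lifted Theorem~\ref{thm:SZ} to $\gamma$-expansions with coefficients in $\mathbb N[q]$; see \cite{SZ12} and \cite[Theorems 1 and 2]{SZ16}. Yan, Zhou and Lin \cite{YZL19} treated the tangent case bijectively. The underlying continued fractions now carry many more parameters \cite{BS21,SoZ22}, and the most refined $\gamma$-expansions of this kind that we know are those of Xu and Zeng \cite{XZ26}. All these results concern permutations.

For words, Clarke, Steingr\'{\i}msson and Zeng \cite{CSZ97} found a pair of descent statistics equidistributed with $(\exc,\inv)$. To our knowledge, however, $\gamma$-expansions for this pair on words were known only at $q=1$. For $\D(\mm)$ the expansion follows from a generating function of Askey and Ismail \cite{AI76} and an identity of Gessel; see Linusson, Shareshian and Wachs \cite{LSW12}. For $\S(k,\dots,k)$ the coefficients were interpreted by Lin, Xu and Zhao \cite{LXZ22}.

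Our first result is that \eqref{eq:SZ2} holds for every multiset, once we add a statistic that vanishes on permutations:
\[
\rep v=\#\{(p,j): p<j,\ v_p=v_j\ne v_{p+1}\}.
\]

\begin{thm}\label{thm:secant}
For every $\mm$,
\begin{equation}\label{eq:secant}
\sum_{w\in\D(\mm)}(-1)^{\exc w}q^{\inv w}=
\begin{cases}
(-q)^{\frac n2}\sum_{v\in\A(\mm)}q^{\toht v+2\thto v+\rep v}&\text{for even $n$},\\
0&\text{for odd $n$}.
\end{cases}
\end{equation}
\end{thm}

We shall prove a full $\gamma$-expansion with two further parameters. The \emph{runs} of a word $v$ are its maximal strictly decreasing factors. Let $\run v$ be their number, so that $\des v=n-\run v$ is the number of descents. Let $\G(\mm)$ be the set of words in $\S(\mm)$ with no run of length one, and put
\begin{align*}
\ldd v&=\#\{(p,j): j<p,\ v_{p-1}>v_p=v_j>v_{p+1}\},\\
\pat v&=\toht v+2\thto v+\rep v+\ldd v.
\end{align*}
The \emph{depth} and the \emph{descent difference} are
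\[
\dep w=\sum_p\max(w_p-\bar w_p,0),\qquad \ddif v=\sum_p\max(v_p-v_{p+1},0).
\]
Let $\lrmax v$ be the number of \emph{left-to-right maxima} of $v$, that is, entries strictly larger than all earlier ones. Call a letter $i$ \emph{tight} in a derangement $w$ if block $i$ ends with a letter smaller than $i$, and the last letter $\ge i$ before block $i$ exists and equals $i$. Let $\tight w$ be the number of tight letters.

\begin{thm}\label{thm:gamma}
For every $\mm$,
\begin{multline}\label{eq:gamma}
\sum_{w\in\D(\mm)}t^{\exc w}q^{\inv w}s^{\dep w}z^{\tight w}\\
=\sum_{v\in\G(\mm)}t^{\run v}(1+t)^{n-2\run v}\,q^{\des v+\pat v}s^{\ddif v}z^{\lrmax v}.
\end{multline}
\end{thm}

Fixed points can be allowed as well (Corollary~\ref{cor:fix}). The coefficient of $z$ gives a $q$-tangent formula, in terms of alternating words of odd length, for every multiset (Corollary~\ref{cor:odd}).

For the sum over the whole class $\S(\mm)$, as in \eqref{eq:SZ1}, a condition on $\mm$ is needed. We use the notation $[j]_q=1+q+\dots+q^{j-1}$ and $[j]_q!=[1]_q\cdots[j]_q$, and write $\qb mj$ for the $q$-binomial coefficient. For $k,r\ge1$ and $N=k(r-1)$, let $\mathcal W_{k,r}$ be the set of integer sequences $y=(y_0,\dots,y_N)$ such that
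\[
y_0=y_N=0,\qquad |y_j-y_{j-1}|\le1,\qquad y_j\ge0\ \text{ whenever $k$ divides $j$}.
\]
Let $\ups y$ be the number of $j$ with $y_j>y_{j-1}$, and give $y$ the weight
\[
\theta(y)=q^{y_1+\dots+y_N}\prod_{i=1}^{r-1}\qb{y_{ik}+k}{k}.
\]

\begin{thm}\label{thm:tangent}
If $m_1=\dots=m_r=k$, then
\begin{equation}\label{eq:tangentgamma}
\sum_{w\in\S(\mm)}t^{\exc w}q^{\inv w-k\exc w}
=\sum_{y\in\mathcal W_{k,r}}\theta(y)\,t^{\ups y}(1+t)^{N-2\ups y}.
\end{equation}
In particular,
\begin{equation}\label{eq:tangent}
\sum_{w\in\S(\mm)}(-1/q^k)^{\exc w}q^{\inv w}=
\begin{cases}
0&\text{for odd $N$},\\
(-1)^{\frac N2}\sum_{y\in\mathcal W_{k,r},\ \ups y=N/2}\theta(y)&\text{for even $N$}.
\end{cases}
\end{equation}
If the nonzero $m_i$ are not all equal, then even $\sum_{w\in\S(\mm)}t^{\exc w}$ has no $\gamma$-expansion.
\end{thm}

\begin{rmk}
For $k=1$ the sum in \eqref{eq:tangent} runs over Dyck paths. A rise to height $h$ and its matching fall together weigh $q^{2h-1}[h]_q[h+1]_q$. These are the coefficients of the continued fraction in \cite[Corollary 6]{SZ10}, so \eqref{eq:tangent} becomes \eqref{eq:SZ1}.
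\end{rmk}

The plan is the following. Sections~\ref{sec:exc} and~\ref{sec:runs} encode a word one letter at a time, first by its excedances and then by its runs. Section~\ref{sec:secant} matches the two encodings through a recurrence and proves Theorems~\ref{thm:secant} and~\ref{thm:gamma}. Section~\ref{sec:tangent} proves Theorem~\ref{thm:tangent} and rewrites its right-hand side as a sum over words. In Section~\ref{sec:cros} we extend Josuat-Verg\`es' formula for derangements.

\section{Counting words by excedances, fixed points and inversions}\label{sec:exc}
For integers $x,y$, put $\sh xy=\qb{x+y}{x}$ if $x,y\ge0$, and $\sh xy=0$ otherwise. This polynomial counts by inversions the binary words with $x$ letters of one kind and $y$ of the other. For $(x,y)\ne(0,0)$ we have
\begin{gather}
\sh xy=q^y\sh{x-1}y+\sh x{y-1}=\sh{x-1}y+q^x\sh x{y-1},\label{eq:pascal}\\
(1-q^x)\sh x{y-1}=(1-q^{x+y-1})\sh{x-1}{y-1}.\label{eq:absorb}
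\end{gather}

A \emph{height sequence} is a sequence $\hh=(h_0,\dots,h_r)$ of nonnegative integers with $h_0=h_r=0$. The height sequence $\hh(w)$ of $w\in\S(\mm)$ is given by
\[
h_i(w)=\#\{p:\bar w_p\le i<w_p\}=\#\{p:w_p\le i<\bar w_p\}.
\]
Its sum is $\dep w$. For each $i\in[r]$ we extract three subwords of $w$, and replace each of their letters by $-$, $0$ or $+$ according as it is smaller than, equal to or larger than $i$:
\begin{itemize}
\item $\lambda_i$ comes from the letters $\ge i$ before block $i$, and has $b_i$ zeros and $e_i$ pluses;
\item $\mu_i$ comes from block $i$, and has $a_i$ minuses, $f_i$ zeros and $c_i$ pluses;
\item $\nu_i$ comes from the letters $\le i$ after block $i$, and has $d_i$ zeros and $g_i$ minuses.
\end{itemize}
It is immediate that $\exc w=\sum_ic_i$ and
\begin{equation}\label{eq:constraints}
a_i+c_i=b_i+d_i=m_i-f_i,\quad b_i+e_i=a_i+g_i=h_{i-1},\quad c_i+e_i=d_i+g_i=h_i.
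\end{equation}
The next lemma is a form of the Foata--Zeilberger encoding \cite{FZ90} for words; compare \cite{CSZ97}. We order the signs by $-<0<+$.

\begin{lem}\label{lem:exc}
Fix a height sequence $\hh$. The map $w\mapsto(\lambda_i,\mu_i,\nu_i)_{i\in[r]}$ is a bijection from the words $w\in\S(\mm)$ with $\hh(w)=\hh$ onto the families of such triples satisfying \eqref{eq:constraints}. Moreover,
\begin{equation}\label{eq:inv}
\inv w=\sum_{i=1}^r\bigl(\inv\lambda_i+\inv\mu_i+\inv\nu_i+h_i^2-e_ig_i+f_i(e_i+g_i)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Take a family satisfying \eqref{eq:constraints}. The words $\mu_i$ tell which positions are excedances, fixed points and drops. Fill the excedances with the letters $1,2,\dots,r$ in turn. Since $h_{i-1}-b_i+c_i=h_i$, exactly $h_{i-1}$ excedances before block $i$ are empty when the turn of $i$ comes, and $\lambda_i$ says which of them receive $i$. None is left at the end, because $h_r=0$. In the same way the words $\nu_i$ fill the drops with $r,r-1,\dots,1$. The letter $i$ is used $b_i+f_i+d_i=m_i$ times, and the word obtained is the unique preimage of the family.

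To prove \eqref{eq:inv}, consider an inversion $p<j$, $w_p>w_j$. If both positions are excedances, it is an inversion of $\lambda_i$ with $i=w_j$. If both are drops, it is an inversion of $\nu_i$ with $i=w_p$. They cannot both be fixed points. If they are of different kinds and lie in the same block $i$, it is an inversion of $\mu_i$. Every inversion of $\lambda_i$, $\mu_i$ or $\nu_i$ arises once in this way.

There remain positions of different kinds in different blocks. Here $w_p\le\bar w_p$ and $w_j\ge\bar w_j$ cannot both hold, which leaves three cases. An excedance followed by a fixed point in block $i$ gives $e_if_i$ inversions. A fixed point in block $i$ followed by a drop gives $f_ig_i$. Finally, an excedance $p$ and a drop $j$ form an inversion with $\bar w_p<\bar w_j$ if and only if
\[
\max(\bar w_p,w_j)<\min(w_p,\bar w_j).
\]
There are $h_i^2$ pairs with $\max\le i<\min$ and $e_ig_i$ pairs with $\max<i<\min$. Hence the maximum equals $i$ for $h_i^2-e_ig_i$ of these inversions.
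\end{proof}

For integers $h,m,h'$, let $\mathcal E(h,m,h')$ be the set of $u=(a,b,c,d,e,g)\in\mathbb Z^6$ with
\[
a+c=b+d=m,\qquad b+e=a+g=h,\qquad c+e=d+g=h'.
\]
Note that $e+g=h+h'-m$. Put $\pi(u)=\sh ac\sh be\sh dg$ and
\begin{equation}\label{eq:K}
K(h,m,h')=q^{\binom h2+\binom{h'+1}2}\sum_{u\in\mathcal E(h,m,h')}t^cq^{-eg}\pi(u).
\end{equation}
The sum has finitely many nonzero terms, and none if $h$, $m$ or $h'$ is negative. We have $\sum_ih_i^2=\sum_i\bigl(\binom{h_{i-1}}2+\binom{h_i+1}2\bigr)$, and the words $\mu_i$ with given content are counted by $\qb{m_i}{f_i}\sh{a_i}{c_i}$. So Lemma~\ref{lem:exc} gives the following.

\begin{cor}\label{cor:product}
The sum of $t^{\exc w}q^{\inv w}$ over the words $w\in\S(\mm)$ with $\hh(w)=\hh$ and with $f_i$ fixed points in block $i$ for each $i$ is
\[
\prod_{i=1}^r\qb{m_i}{f_i}q^{f_i(h_{i-1}+h_i-m_i+f_i)}K(h_{i-1},m_i-f_i,h_i).
\]
\end{cor}

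\section{Encoding words by their runs}\label{sec:runs}
A run \emph{meets} $i$ if its first letter is at least $i$ and its last letter is at most $i$.

\begin{defn}
For $v\in\S(\mm)$ and $i\in[r]$, the word $W_i=W_i(v)$ is obtained by reading from left to right the runs of $v$ that meet $i$, and writing for each of them
\begin{itemize}
\item $\sS$ if it is the single letter $i$;
\item $\sT$ (resp. $\sB$) if it has length at least two and begins (resp. ends) with $i$;
\item $\sI$ if it contains $i$ as an interior letter;
\item $\sC$ if it does not contain $i$.
\end{itemize}
A word on these five letters has \emph{type} $(h,m,h')$ if it has $h$ letters in $\{\sT,\sI,\sC\}$, $m$ letters other than $\sC$, and $h'$ letters in $\{\sB,\sI,\sC\}$.
\end{defn}

Thus $W_i$ lists, in their order in $v$, the copies of $i$ (as letters other than $\sC$) and the descents $v_p>i>v_{p+1}$ (as letters $\sC$). Also, $v\in\G(\mm)$ if and only if no $W_i$ contains $\sS$. Define the height sequence $\hh^*(v)$ by $h^*_i(v)=\#\{p:v_p>i\ge v_{p+1}\}$. Its sum is $\ddif v$.

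The following lemma is a form of the Fran\c con--Viennot encoding \cite{FV79} for words. The ordering used in its proof is a normal form for heaps of segments, in the sense of \cite{Vie86}.

\begin{lem}\label{lem:runs}
Fix a height sequence $\hh$. The map $v\mapsto(W_1,\dots,W_r)$ is a bijection from the words $v\in\S(\mm)$ with $\hh^*(v)=\hh$ onto the sequences in which each $W_i$ has type $(h_{i-1},m_i,h_i)$.
\end{lem}

\begin{proof}
The letters $\sB,\sI,\sC$ of $W_i$ and the letters $\sT,\sI,\sC$ of $W_{i+1}$ list the same runs in the same order, namely the $h_i^*(v)$ runs that meet both $i$ and $i+1$. So the types are as stated.

Conversely, take a sequence with these types. For all $i$ and $j$, join the $j$th of the letters $\sB,\sI,\sC$ of $W_i$ to the $j$th of the letters $\sT,\sI,\sC$ of $W_{i+1}$. This splits the letters into chains. Each chain is a single $\sS$, or leads from a $\sB$ through letters $\sI,\sC$ to a $\sT$. It occupies an interval of levels $i$, and the levels at which its letter is not $\sC$ form a decreasing word. Since the joining preserves order, two chains appear in the same order at all their common levels.

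Call a linear ordering of the chains \emph{valid} if it agrees with every $W_i$ and no chain lies entirely below its immediate predecessor. The second condition says that the decreasing words are exactly the runs of their concatenation. Hence the preimages of our sequence are the concatenations along valid orderings. We show that there is exactly one valid ordering, by induction on the number of chains.

Choose a chain $\rho$ whose lowest level $\beta$ is maximal. Any other chain either occupies level $\beta$ or lies entirely below it. In a valid ordering the successor of $\rho$, if there is one, therefore occupies level $\beta$. So $\rho$ stands immediately before the chain that follows it in $W_\beta$, or last if there is no such chain. Deleting $\rho$ leaves a valid ordering, because its successor occupies level $\beta$ and the lowest level of its predecessor is at most $\beta$. Conversely, insert $\rho$ at this prescribed place in a valid ordering of the other chains. The result is valid, since $\rho$ lies entirely below no chain and all chains overlapping $\rho$ appear in $W_\beta$. This completes the induction.
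\end{proof}

\begin{lem}\label{lem:dictionary}
Let $v\in\G(\mm)$. A copy of $i$ in $v$ is immediately followed by another copy of $i$ if and only if the corresponding letter of $W_i$ is a $\sB$ immediately followed by a $\sT$. Moreover, $i$ is a left-to-right maximum of $v$ if and only if $W_i$ begins with $\sT$.
\end{lem}

\begin{proof}
A run lying entirely above $i$ can only be followed by a run whose first letter exceeds $i$. By iteration we get:

$(*)$ after a run lying entirely above $i$, the next run that meets $i$ does not begin with $i$.

In a factor $ii$, one copy ends a run and the other begins the next, which gives $\sB\sT$. Conversely, suppose that a run ends with $i$ and the next letter of $W_i$ is $\sT$. The following run of $v$ begins with a letter $\ge i$, and by $(*)$ it is not entirely above $i$. So it meets $i$, and hence begins with $i$.

If $i$ is a left-to-right maximum, its first copy begins a run and no earlier run meets $i$. Conversely, if $W_i$ begins with $\sT$, then no earlier run meets $i$, and by $(*)$ none lies above $i$. So all earlier letters are smaller than $i$.
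\end{proof}

We now give a weight $\omega$ to the words on $\{\sT,\sB,\sI,\sC\}$. The empty word has weight $1$. If $W=xW'$ has type $(h,m,h')$ and first letter $x$, put $\ell=h+h'$ and
\begin{equation}\label{eq:omega}
\frac{\omega(W)}{\omega(W')}=
\begin{cases}
q^{\ell-1}&\text{if $x=\sT$},\\
tq^{\ell}&\text{if $x=\sB$ and $W'$ does not begin with $\sT$},\\
tq^{\ell+1-m}&\text{if $x=\sB$ and $W'$ begins with $\sT$},\\
(1+t)q^{\ell-1}&\text{if $x=\sI$},\\
q^m&\text{if $x=\sC$}.
\end{cases}
\end{equation}

\begin{lem}\label{lem:weight}
If $v\in\G(\mm)$, then $\prod_i\omega(W_i)=t^{\run v}(1+t)^{n-2\run v}q^{\des v+\pat v}$.
\end{lem}

\begin{proof}
In total there are $\run v$ letters $\sB$ and $n-2\run v$ letters $\sI$. Consider a letter $x$ of some $W_i$. Suppose that to its right there are $\kappa$ letters $\sC$ and $\alpha$ other letters, $\iota$ of which are $\sI$. By \eqref{eq:omega}, the exponent of $q$ due to $x$ is
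\[
\alpha\quad(x=\sC),\qquad \alpha+\iota+2\kappa\quad(x=\sT),\qquad 1+\alpha+\iota+2\kappa\quad(x=\sB,\sI),
\]
except that the term $\alpha$ is omitted when $x$ is a $\sB$ immediately followed by $\sT$. The letters $\sC$ contribute $\toht v$. Over the other letters, the terms $1$, $\iota$ and $\kappa$ add up to $\des v$, $\ldd v$ and $\thto v$, respectively. The retained terms $\alpha$ add up to $\rep v$, by Lemma~\ref{lem:dictionary}.
\end{proof}

\begin{ex}
For $v=421\,32\,21\,43$ we have $(W_1,W_2,W_3,W_4)=(\sB\sB,\sI\sB\sT,\sC\sT\sB,\sT\sT)$. The weights are $t^2q^3$, $t(1+t)q^4$, $tq^4$ and $q$. Their product $t^4(1+t)q^{12}$ agrees with $\des v=5$, $\toht v=2$, $\rep v=5$ and $\thto v=\ldd v=0$.
\end{ex}

\section{The proof of Theorems~\ref{thm:secant} and \ref{thm:gamma}}\label{sec:secant}
For permutations, the two encodings can be matched letter by letter. With repeated letters, the factor $K$ is a sum whose $\gamma$-expansion involves cancellation. The next lemma, which is the main step, determines that expansion.

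\begin{lem}\label{lem:key}
For all integers $h,m,h'$, we have $K(h,m,h')=\sum_W\omega(W)$, the sum being over the words on $\{\sT,\sB,\sI,\sC\}$ of type $(h,m,h')$.
\end{lem}

\begin{proof}
Both sides vanish if an argument is negative, and both equal $1$ at $(0,0,0)$. It suffices to show that at all other triples both satisfy the recurrence
\begin{equation}\label{eq:rec}
\begin{aligned}
K(h,m,h')={}&q^{\ell-1}K(h-1,m-1,h')+tq^\ell K(h,m-1,h'-1)\\
&+(1+t)q^{\ell-1}K(h-1,m-1,h'-1)+q^mK(h-1,m,h'-1)\\
&+tq^{2\ell-2}(q^{1-m}-1)K(h-1,m-2,h'-1),
\end{aligned}
\end{equation}
where $\ell=h+h'$. For $\sum_W\omega(W)$, the first four terms correspond to the first letters $\sT,\sB,\sI,\sC$. The fifth corrects the factor for a prefix $\sB\sT$ from $tq^\ell\cdot q^{\ell-2}$ to $tq^{\ell+1-m}\cdot q^{\ell-2}$.

We turn to $K$. For nonnegative arguments, \eqref{eq:K} gives
\[
K(h,m,0)=\delta_{h,m}\,q^{\binom m2},\qquad
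K(0,m,h')=\delta_{m,h'}\,t^mq^{\binom{m+1}2},\qquad
K(h,0,h')=\delta_{h,h'}.
\]
In these cases \eqref{eq:rec} holds, with only its first, second or fourth term present, respectively.

Let $h,m,h'\ge1$ and $u=(a,b,c,d,e,g)\in\mathcal E(h,m,h')$. Put $\phi=\phi(u)=t^cq^{-eg}\pi(u)$. We write $\phi_{ab}$ for the value of $\phi$ after $a$ and $b$ are each lowered by one, and similarly for other sets of coordinates. We claim that
\begin{equation}\label{eq:termwise}
\phi=q^{h'}\phi_{ab}+tq^h\phi_{cd}+t\phi_{bcg}+\phi_{ade}+q^{m+1-\ell}\phi_{eg}
+tq^{\ell-m}(1-q^{m-1})\phi_{abcd}.
\end{equation}
Start from the trivial identity
\begin{equation}\label{eq:trivial}
\begin{aligned}
P(X+X')(Y+Y')={}&P_1X(Y+Y')+P_2(X+X')Y+(P-P_1)XY'\\
&+(P-P_2)X'Y+PX'Y'+(P-P_1-P_2)XY,
\end{aligned}
\end{equation}
and substitute
\begin{gather*}
P=\sh ac,\qquad P_1=q^c\sh{a-1}c,\qquad P_2=q^a\sh a{c-1},\\
X=q^e\sh{b-1}e,\quad X'=\sh b{e-1},\quad Y=q^g\sh{d-1}g,\quad Y'=\sh d{g-1}.
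\end{gather*}
By \eqref{eq:pascal} and \eqref{eq:absorb}, the left-hand side is $\pi(u)$, and
\[
P-P_1=\sh a{c-1},\quad P-P_2=\sh{a-1}c,\quad P-P_1-P_2=(1-q^{m-1})\sh{a-1}{c-1}.
\]
Multiply \eqref{eq:trivial} by $t^cq^{-eg}$, and use $c+e=h'$, $a+g=h$ and $e+g=\ell-m$. Its six terms become those of \eqref{eq:termwise}, in the same order. This proves the claim.

Each lowering in \eqref{eq:termwise} maps $\mathcal E(h,m,h')$ bijectively onto another set $\mathcal E(\cdot)$, with the following arguments:
\[
\begin{array}{ll}
ab:\ (h-1,m-1,h'), & cd:\ (h,m-1,h'-1),\\
bcg\text{ and }ade:\ (h-1,m-1,h'-1),\qquad & eg:\ (h-1,m,h'-1),\\
abcd:\ (h-1,m-2,h'-1).
\end{array}
\]
Lowering $h$ divides the prefactor in \eqref{eq:K} by $q^{h-1}$, and lowering $h'$ divides it by $q^{h'}$. Hence summing \eqref{eq:termwise} over $u$ gives \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
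Put
\[
K_z(h,m,h')=K(h,m,h')+(z-1)q^{h+h'-1}K(h-1,m-1,h').
\]
In a derangement, $i$ is tight if and only if $\mu_i$ ends with $-$ and $\lambda_i$ ends with $0$. For given content $u$, the triples $(\lambda_i,\mu_i,\nu_i)$ with this property are counted by inversions by $q^c\sh{a-1}c\cdot q^e\sh{b-1}e\cdot\sh dg$. As $c+e=h'$, their share of \eqref{eq:K} is $q^{h+h'-1}K(h-1,m-1,h')$. By Lemma~\ref{lem:exc}, for every height sequence $\hh$,
\[
\sum_{w\in\D(\mm),\ \hh(w)=\hh}t^{\exc w}q^{\inv w}z^{\tight w}=\prod_{i=1}^rK_z(h_{i-1},m_i,h_i).
\]
By Lemma~\ref{lem:key} and \eqref{eq:omega}, $K_z(h,m,h')$ is also the sum of the weights $\omega(W)$, with an extra factor $z$ when $W$ begins with $\sT$. By Lemmas~\ref{lem:runs}, \ref{lem:dictionary} and~\ref{lem:weight},
\begin{equation}\label{eq:refined}
\prod_{i=1}^rK_z(h_{i-1},m_i,h_i)=\sum_{v\in\G(\mm),\ \hh^*(v)=\hh}t^{\run v}(1+t)^{n-2\run v}q^{\des v+\pat v}z^{\lrmax v}.
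\end{equation}
Multiply by $s^{h_1+\dots+h_r}$ and sum over $\hh$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:secant}]
Set $t=-1$ and $s=z=1$ in \eqref{eq:gamma}. Only the words whose runs all have length two remain. There are none for odd $n$. For even $n$ they form $\A(\mm)$, and they satisfy $\run v=\des v=n/2$ and $\ldd v=0$.
\end{proof}

\begin{ex}
Let $\mm=(2,2,2)$. The derangements are $331122$, $223311$ and the eight words obtained from $23\,13\,12$ by reordering within blocks. So the left-hand side of \eqref{eq:secant} is
\[
2q^8-q^7(1+q)^3=-q^3(q^4+q^5+3q^6+q^7).
\]
The six alternating words give the same polynomial:
\[
\begin{array}{c|cccccc}
v&213132&213231&312132&313221&322131&323121\\\hline
\toht v&1&0&2&2&0&1\\
\thto v&1&2&0&0&2&1\\
\rep v&3&3&3&2&2&3\\\hline
\pat v&6&7&5&4&6&6
\end{array}
\]
\end{ex}

Corollary~\ref{cor:product}, together with \eqref{eq:refined} at $z=1$ for the multiplicities $m_i-f_i$, yields the following.

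\begin{cor}\label{cor:fix}
Consider the words in $\S(\mm)$ with a given inversion number, a given depth and exactly $f$ fixed points. Their generating polynomial $\sum t^{\exc w}$ is a linear combination of the $t^j(1+t)^{n-f-2j}$ with nonnegative integer coefficients. In particular, it is symmetric and unimodal.
\end{cor}

Next let $\mm^+=(m_1,\dots,m_r,1)$. For $v\in\S(\mm)$, let $v^+$ be the word $v$ preceded by the letter $r+1$. These are the words of $\S(\mm^+)$ with a single left-to-right maximum. The coefficient of $z$ in \eqref{eq:gamma}, at $t=-1$ and $s=1$, thus gives a formula of tangent type.

\begin{cor}\label{cor:odd}
Let $\A^*(\mm)$ be the set of $v\in\S(\mm)$ with $v_1\le v_2>v_3\le\cdots$. For every $\mm$,
\[
\sum_{w\in\D(\mm^+),\ \tight w=1}(-1)^{\exc w}q^{\inv w}=
\begin{cases}
0&\text{for even $n$},\\
(-q)^{\frac{n+1}2}\sum_{v\in\A^*(\mm)}q^{\pat v^+}&\text{for odd $n$}.
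\end{cases}
\]
\end{cor}

\begin{rmk}
For permutations, the expansions in \cite{XZ26} also record the total number of left-to-right maxima and right-to-left minima. That parameter does not carry over as it stands. In $\D(2,2,1)$ it equals $4$ and $3$ on the words $23112$ and $32112$, which have two excedances. It equals $3$ on both $22131$ and $22311$, which have three. So the symmetry is lost.
\end{rmk}

\section{The proof of Theorem~\ref{thm:tangent}}\label{sec:tangent}
We begin with an arbitrary $\mm$. Call a pair $(U,V)$ of subsets of $[n]$ \emph{admissible} if $|U|=|V|$ and
\[
e_i(U,V):=|U\cap[M_{i-1}]|-|V\cap[M_i]|\ge0\qquad(1\le i\le r).
\]
Write $\Sigma U$ for the sum of the elements of $U$.

\begin{lem}\label{lem:pairs}
Summing over admissible pairs, we have
\begin{equation}\label{eq:pairs}
\sum_{w\in\S(\mm)}t^{\exc w}q^{\inv w}=\sum_{(U,V)}t^{|U|}q^{\Sigma V-\Sigma U}\prod_{i=1}^r\sh{m_i}{e_i(U,V)}.
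\end{equation}
\end{lem}

\begin{proof}
Fix a height sequence $\hh$ and nonnegative integers $b_i,c_i,e_i$ such that $b_i,c_i\le m_i$, $b_i+e_i=h_{i-1}$ and $c_i+e_i=h_i$. We sum $q^{\inv w}$ over the words with these parameters, using Lemma~\ref{lem:exc}. Dropping the index $i$, we have $a+g=b+e$, $f=m-c-a$ and $d=c+e-g$. The $i$th factor is therefore
\[
q^{(c+e)^2+e(m-b-c-e)}\qb mc\sh be\sum_{a+g=b+e}\qb{m-c}a\qb{c+e}gq^{(m-c-a)g}.
\]
By the $q$-Vandermonde identity the inner sum is $\qb{m+e}{b+e}$, and $\sh be\qb{m+e}{b+e}=\qb mb\sh me$. The exponent in front equals
\[
\tfrac12(b^2+c^2)+me+\tfrac12(h_i^2-h_{i-1}^2),
\]
and its last term telescopes. So the sum over these words is
\begin{equation}\label{eq:bce}
\prod_{i=1}^rq^{(b_i^2+c_i^2)/2+m_ie_i}\qb{m_i}{b_i}\qb{m_i}{c_i}\sh{m_i}{e_i}.
\end{equation}

On the right of \eqref{eq:pairs}, group the pairs by the numbers $c_i$ and $b_i$ of elements of $U$ and $V$ in block $i$. With $e_i=e_i(U,V)$ and $h_i=c_i+e_i$, the groups are indexed by the same parameters as above. Within a group, the sum of $q^{\Sigma V-\Sigma U}$ is
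\[
\prod_{i=1}^rq^{b_iM_{i-1}+\binom{b_i+1}2-c_iM_i+\binom{c_i}2}\qb{m_i}{b_i}\qb{m_i}{c_i}.
\]
Since $\sum b_i=\sum c_i$, we have $\sum_i\bigl(\binom{b_i+1}2+\binom{c_i}2\bigr)=\frac12\sum_i(b_i^2+c_i^2)$ and
\[
\sum_i(b_iM_{i-1}-c_iM_i)=\sum_jm_j\Bigl(\sum_{i>j}b_i-\sum_{i\ge j}c_i\Bigr)=\sum_jm_je_j.
\]
So the group also contributes \eqref{eq:bce}. On both sides the exponent of $t$ is $\sum c_i$.
\end{proof}

The next step compares $U$ with a shift of $V$. For $k=1$, a shift of this kind appears in \cite{YZL19}.

\begin{proof}[Proof of Theorem~\ref{thm:tangent}]
Let all $m_i$ equal $k$, so that $N=n-k$. For an admissible pair, $e_1\ge0$ and $e_r\ge0$ force $U$ and $V'=\{x-k:x\in V\}$ to be subsets of $[N]$. Put $y_j=|U\cap[j]|-|V'\cap[j]|$, so that $e_i=y_{(i-1)k}$. Two subsets $U,V'$ of $[N]$ thus come from an admissible pair if and only if $y\in\mathcal W_{k,r}$. Also
\[
\Sigma V-\Sigma U-k|U|=\Sigma V'-\Sigma U=y_1+\dots+y_N.
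\]
After replacing $t$ by $tq^{-k}$ in \eqref{eq:pairs}, the term of $(U,V)$ becomes $t^{|U|}\theta(y)$. Now fix $y$. If its $j$th step rises, then $j$ lies in $U$ only, and if it falls, then $j$ lies in $V'$ only. At each of the $N-2\ups y$ level steps, $j$ lies in both sets or in neither, which gives a factor $1+t$. This proves \eqref{eq:tangentgamma}, and $t=-1$ gives \eqref{eq:tangent}.

The last assertion follows from a classical computation. Let $A(t)=\sum_{w\in\S(\mm)}t^{\exc w}$. By MacMahon's formula \cite{Mac15},
\[
\frac{A(t)}{(1-t)^{n+1}}=\sum_{j\ge0}Q(j)t^j,\qquad Q(j)=\prod_i\binom{j+m_i}{m_i}.
\]
By reciprocity \cite[Section 4.2]{Sta12}, this rational function equals $-\sum_{j\ge1}Q(-j)t^{-j}$. If $M=\max m_i$, then $Q$ vanishes at $-1,\dots,-M$, and $|Q(-M-1)|=\prod_i\binom M{m_i}$. This product is therefore the leading coefficient of $A$. Since $A(0)=1$, a $\gamma$-expansion would make $A$ monic, which forces every nonzero $m_i$ to equal $M$.
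\end{proof}

The right-hand side of \eqref{eq:tangentgamma} can also be written with words. Let $\tilde v\in\S_n$ be obtained from $v$ by replacing the copies of $i$, from left to right, by $M_{i-1}+1,\dots,M_i$. Put
\begin{gather*}
\Dtop v=\{\tilde v_p:v_p>v_{p+1}\},\qquad \Dbot v=\{\tilde v_{p+1}:v_p>v_{p+1}\},\\
\mad v=\ddif\tilde v+\thto v.
\end{gather*}
The last statistic is modelled on the statistic MAD of \cite{CSZ97}.

\begin{cor}
Let all $m_i$ equal $k$. Let $\mathfrak T(\mm)$ be the set of $v\in\S(\mm)$ for which no $x\in\Dbot v$ satisfies $x+k\in\Dtop v$. Then
\[
\sum_{w\in\S(\mm)}t^{\exc w}q^{\inv w-k\exc w}=\sum_{v\in\mathfrak T(\mm)}q^{\mad v-k\des v}\,t^{\des v}(1+t)^{n-k-2\des v}.
\]
\end{cor}

\begin{proof}
Prescribing $(\Dbot v,\Dtop v)=(U,V)$ amounts to prescribing the letters other than $\sC$ in each $W_i$. By Lemma~\ref{lem:runs}, such words exist exactly for admissible pairs. They are obtained by inserting $e_i(U,V)$ letters $\sC$ in $W_i$ in all possible ways. So their sum of $q^{\mad v}$ is $q^{\Sigma V-\Sigma U}\prod_i\sh k{e_i(U,V)}=q^{k|U|}\theta(y)$. Each $y\in\mathcal W_{k,r}$ comes from exactly one pair with $U\cap V'=\emptyset$, and for this pair $|U|=\ups y$. Now apply \eqref{eq:tangentgamma}.
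\end{proof}

\begin{ex}
For $k=2$, group the steps of the paths in \eqref{eq:tangent} two by two. This gives weighted Motzkin paths, so by \cite{Fla80}
\[
\sum_{r\ge1}(-x)^{r-1}\sum_{w\in\S(2^r)}(-1/q^2)^{\exc w}q^{\inv w}
=\cfrac1{1-\xi_0x-\cfrac{\eta_1x^2}{1-\xi_1x-\cfrac{\eta_2x^2}{\ddots}}},
\]
where $2^r=(2,\dots,2)$, $\xi_j=(q+q^{-1})q^{4j}\qb{2j+2}2$ and $\eta_j=q^{8j-4}\qb{2j}2\qb{2j+2}2$. At $q=1$ the series begins $1+2x+10x^2+104x^3$.
\end{ex}

\begin{rmk}
For unequal multiplicities even the signed formula can fail, whatever power of $q$ is used. For $\mm=(2,4)$ we have
\[
\sum_{w\in\S(\mm)}t^{\exc w}q^{\inv w}=1+tq[2]_q[4]_q+t^2q^4\qb42.
\]
At $t=-q^{-c}$ the coefficients add up to $-1$. Yet the coefficient of $q^{8-2c}$ is positive if $c<3$, that of $q^{4-2c}$ is positive if $c>3$, and for $c=3$ the value is $1-q-q^{-1}$. So both signs always occur.
\end{rmk}

\section{An extension of Josuat-Verg\`es' formula}\label{sec:cros}
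For $\sigma\in\S_n$, let $\cros\sigma$ be the number of pairs $p<j$ such that $j\le\sigma_p<\sigma_j$ (\emph{upper crossings}) or $\sigma_p<\sigma_j<p$ (\emph{lower crossings}). Let $\mathfrak P(\mm)$ be the set of $\sigma\in\S_n$ such that $p$ and $\sigma_p$ never lie in the same block. Kasraoui, Stanton and Zeng \cite{KSZ11} proved that the enumerator of $\mathfrak P(\mm)$ by excedances and crossings is a linearization coefficient of their $q$-Laguerre polynomials. We expand it by means of the statistics
\begin{align*}
\pla v&=\#\{(p,j):p<j,\ v_p=v_{p+1}=v_j\},\\
\rdd v&=\#\{(p,j):p<j,\ v_{p-1}>v_p=v_j>v_{p+1}\}.
\end{align*}

\begin{thm}\label{thm:cros}
For every $\mm$,
\[
\sum_{\sigma\in\mathfrak P(\mm)}t^{\exc\sigma}q^{\cros\sigma}
=\prod_{i=1}^r[m_i]_q!\sum_{v\in\G(\mm)}t^{\run v}(1+qt)^{n-2\run v}q^{\toht v+\rdd v+\pla v}.
\]
In particular, the value at $t=-1/q$ is $0$ for odd $n$, and for even $n$ it is
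\[
(-1/q)^{\frac n2}\prod_{i=1}^r[m_i]_q!\sum_{v\in\A(\mm)}q^{\toht v+\pla v}.
\]
\end{thm}

For $\mm=(1,\dots,1)$, the last statement is the formula of \cite{JV10} for derangements.

\begin{proof}
Replacing each $\sigma_p$ by the number of its block gives a word $w\in\D(\mm)$ with the same excedances. To recover $\sigma$ from $w$ one makes three choices for each $i$: the set $V$ of the $b_i$ elements of block $i$ that are placed at excedances, the order in which they appear, and the order in which the other $d_i$ appear.

Assign an upper crossing $(p,j)$ to the block of $\sigma_p$, and a lower crossing to the block of $\sigma_j$. We count those assigned to block $i$, and drop the index $i$.
\begin{itemize}
\item Upper crossings with $j$ before the block are the increasing pairs in $\lambda$ and in the arrangement of $V$. They are counted by $\sh be[b]_q!$.
\item Lower crossings with $p$ after the block are likewise counted by $\sh dg[d]_q!$.
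\item For the remaining ones, identify the block with $[m]$. Let $U$ be the set of its $a$ drops, which determines $\mu$. The number of these crossings is
\begin{multline*}
\#\{(j,x):j\notin U,\ x\in V,\ j\le x\}+\#\{(p,x):p\in U,\ x\notin V,\ x<p\}\\
=\Sigma V+\Sigma U-a-ab.
\end{multline*}
Summing over $U$ and $V$ gives $q^{\binom{a-b}2}\qb ma\qb mb$, where $\binom x2=x(x-1)/2$ for every integer $x$.
\end{itemize}
Since $[b]_q![d]_q!\qb mb=[m]_q!$, Lemma~\ref{lem:exc} shows that the left-hand side of the theorem is $\sum_\hh\prod_i[m_i]_q!\,L(h_{i-1},m_i,h_i)$, where
\[
L(h,m,h')=\sum_{u\in\mathcal E(h,m,h')}\psi(u),\qquad \psi(u)=t^cq^{\binom{a-b}2}\pi(u).
\]

Let $h,m,h'\ge1$, and apply \eqref{eq:trivial} with
\begin{gather*}
P=\sh ac,\qquad P_1=\sh{a-1}c,\qquad P_2=\sh a{c-1},\\
X=\sh{b-1}e,\quad X'=q^b\sh b{e-1},\quad Y=\sh{d-1}g,\quad Y'=q^d\sh d{g-1}.
\end{gather*}
Now $P-P_1=q^aP_2$, $P-P_2=q^cP_1$ and $P-P_1-P_2=(q^{m-1}-1)\sh{a-1}{c-1}$. We obtain
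\[
\psi=\psi_{ab}+t\psi_{cd}+tq^m\psi_{bcg}+q^{m-1}\psi_{ade}+q^m\psi_{eg}+t(q^{m-1}-1)\psi_{abcd}.
\]
So $L$ satisfies \eqref{eq:rec} with the five coefficients replaced by
\[
1,\qquad t,\qquad (1+qt)q^{m-1},\qquad q^m,\qquad t(q^{m-1}-1).
\]
This remains true when one or two of the arguments are zero, because $L(h,m,0)=\delta_{h,m}$, $L(0,m,h')=\delta_{m,h'}t^m$ and $L(h,0,h')=\delta_{h,h'}$.

As in Lemma~\ref{lem:key}, $L(h,m,h')$ is therefore a weighted sum over the words on $\{\sT,\sB,\sI,\sC\}$ of type $(h,m,h')$. Consider a letter having $\alpha$ letters other than $\sC$ to its right. It weighs $1$ if it is $\sT$, $(1+qt)q^\alpha$ if it is $\sI$, and $q^\alpha$ if it is $\sC$. A letter $\sB$ weighs $tq^\alpha$ if it is immediately followed by $\sT$, and $t$ otherwise. Apply Lemmas~\ref{lem:runs} and~\ref{lem:dictionary}. The exponents $\alpha$ of the letters $\sC$, $\sI$ and $\sB$ add up to $\toht v$, $\rdd v$ and $\pla v$, respectively, and the theorem follows.
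\end{proof}

\begin{thebibliography}{LSW12}

\bibitem[AI76]{AI76}
R.~Askey and M.~E.~H. Ismail, \emph{Permutation problems and special functions}, Canad. J. Math. \textbf{28} (1976), 853--874.

\bibitem[And79]{And79}
D.~Andr\'e, \emph{D\'eveloppement de $\sec x$ et $\tan x$}, C. R. Acad. Sci. Paris \textbf{88} (1879).

\bibitem[BS21]{BS21}
N.~Blitvi\'c and E.~Steingr\'{\i}msson, \emph{Permutations, moments, measures}, Trans. Amer. Math. Soc. \textbf{374} (2021), 5473--5508.

\bibitem[CSZ97]{CSZ97}
R.~J. Clarke, E.~Steingr\'{\i}msson, and J.~Zeng, \emph{New Euler--Mahonian statistics on permutations and words}, Adv. in Appl. Math. \textbf{18} (1997), 237--270.

\bibitem[FH10]{FH10}
D.~Foata and G.-N. Han, \emph{The $q$-tangent and $q$-secant numbers via basic Eulerian polynomials}, Proc. Amer. Math. Soc. \textbf{138} (2010), 385--393.

\bibitem[Fla80]{Fla80}
P.~Flajolet, \emph{Combinatorial aspects of continued fractions}, Discrete Math. \textbf{32} (1980), 125--161.

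\bibitem[FV79]{FV79}
J.~Fran\c con and G.~Viennot, \emph{Permutations selon leurs pics, creux, doubles mont\'ees et double descentes, nombres d'Euler et nombres de Genocchi}, Discrete Math. \textbf{28} (1979), 21--35.

\bibitem[FZ90]{FZ90}
D.~Foata and D.~Zeilberger, \emph{Denert's permutation statistic is indeed Euler--Mahonian}, Stud. Appl. Math. \textbf{83} (1990), 31--59.

\bibitem[JV10]{JV10}
M.~Josuat-Verg\`es, \emph{A $q$-enumeration of alternating permutations}, European J. Combin. \textbf{31} (2010), 1892--1906.

\bibitem[KSZ11]{KSZ11}
A.~Kasraoui, D.~Stanton, and J.~Zeng, \emph{The combinatorics of Al-Salam--Chihara $q$-Laguerre polynomials}, Adv. in Appl. Math. \textbf{47} (2011), 216--239.

\bibitem[LSW12]{LSW12}
S.~Linusson, J.~Shareshian, and M.~L. Wachs, \emph{Rees products and lexicographic shellability}, J. Comb. \textbf{3} (2012), 243--276.

\bibitem[LXZ22]{LXZ22}
Z.~Lin, C.~Xu, and T.~Zhao, \emph{On the $\gamma$-positivity of multiset Eulerian polynomials}, European J. Combin. \textbf{102} (2022), 103491.

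\bibitem[Mac15]{Mac15}
P.~A. MacMahon, \emph{Combinatory Analysis}, two volumes, Cambridge University Press, 1915--1916.

\bibitem[Ros68]{Ros68}
D.~P. Roselle, \emph{Permutations by number of rises and successions}, Proc. Amer. Math. Soc. \textbf{19} (1968), 8--16.

\bibitem[SoZ22]{SoZ22}
A.~D. Sokal and J.~Zeng, \emph{Some multivariate master polynomials for permutations, set partitions, and perfect matchings, and their continued fractions}, Adv. in Appl. Math. \textbf{138} (2022), 102341.

\bibitem[Sta12]{Sta12}
R.~P. Stanley, \emph{Enumerative Combinatorics}, vol.~1, second ed., Cambridge University Press, 2012.

\bibitem[SZ10]{SZ10}
H.~Shin and J.~Zeng, \emph{The $q$-tangent and $q$-secant numbers via continued fractions}, European J. Combin. \textbf{31} (2010), 1689--1705.

\bibitem[SZ12]{SZ12}
H.~Shin and J.~Zeng, \emph{The symmetric and unimodal expansion of Eulerian polynomials via continued fractions}, European J. Combin. \textbf{33} (2012), 111--127.

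\bibitem[SZ16]{SZ16}
H.~Shin and J.~Zeng, \emph{Symmetric unimodal expansions of excedances in colored permutations}, European J. Combin. \textbf{52} (2016), 174--196.

\bibitem[Vie86]{Vie86}
G.~X. Viennot, \emph{Heaps of pieces, I: Basic definitions and combinatorial lemmas}, Lecture Notes in Math., vol. 1234, Springer, 1986, 321--350.

\bibitem[XZ26]{XZ26}
C.~Xu and J.~Zeng, \emph{The $(p,q)$-analogues of bi-Stirling Eulerian polynomials via continued fractions}, 2026, arXiv:2609.14386.

\bibitem[YZL19]{YZL19}
S.~H.~F. Yan, H.~Zhou, and Z.~Lin, \emph{A new encoding of permutations by Laguerre histories}, 2019, arXiv:1902.01546.

\end{thebibliography}
\end{document}
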